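\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\indi}{\mathbf{1}}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[A short proof of Poisson convergence]{A short proof of Poisson convergence for the largest eigenvalues of heavy tailed random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorems of Soshnikov and of Auffinger, Ben Arous and P\'ech\'e on the Poisson statistics of the top eigenvalues of heavy tailed Wigner and sample covariance matrices. One argument covers both ensembles and every tail index $0<\alpha<4$. It consists of a single truncation, a crude bound on one trace of fixed order, and Weyl's inequality.
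\end{abstract}

\maketitle

\section{Introduction and Notation}

When the entries of a large random matrix have tail index below four, its top eigenvalues follow its largest entries, and so they have Poisson statistics. Soshnikov \cite{Sos} proved this for symmetric matrices with index below two. The full range was predicted by Biroli, Bouchaud and Potters \cite{BBP} and established by Auffinger, Ben Arous and P\'ech\'e \cite{ABP}. This note gives a short proof of the two main theorems of \cite{ABP}, with no additional hypothesis.

Throughout, $a$ is a real random variable such that
\begin{equation}\label{tail}
\bar F(x):=\Pro(|a|>x)=L(x)x^{-\alpha},\quad 0<\alpha<4,
\qquad\text{and}\qquad \E a=0\ \text{ if }\alpha\ge2,
\end{equation}
where $L$ is slowly varying at infinity. Put $b(M)=\inf\{x:\bar F(x)\le 1/M\}$. Since $L(x)=x^{o(1)}$ (see \cite[Proposition 1.3.6]{BGT}), we have
\begin{equation}\label{rv}
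\bar F(x)=x^{-\alpha+o(1)},\qquad b(M)=M^{1/\alpha+o(1)},\qquad
\E|a|^r<\infty\ \text{ for }0<r<\alpha .
\end{equation}
Let $\mathcal P^{(\alpha)}$ be the Poisson point process on $(0,\infty)$ with intensity $\alpha x^{-1-\alpha}$. For independent copies $a_1,a_2,\dots$ of $a$, classical extreme value theory \cite[Propositions 1.11 and 3.21]{Res} gives, as $M\to\infty$,
\begin{equation}\label{evt}
M\bar F(x\,b(M))\to x^{-\alpha}\quad(x>0),\qquad
\sum_{l=1}^M\delta_{|a_l|/b(M)}\indi_{a_l\ne0}\to\mathcal P^{(\alpha)}\ \text{ in distribution}.
\end{equation}
Point measures carry the vague topology on $(0,\infty]$. Convergence in this sense implies convergence on $(0,\infty)$.

We begin with the Wigner ensemble. Here $A_n$ is real symmetric of size $n$, its entries $a_{ij}$, $i\le j$, are independent copies of $a$, and its eigenvalues are $\lambda_1\ge\dots\ge\lambda_n$. Set $b_n=b(n(n+1)/2)$.

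\begin{theorem}[\cite{Sos,ABP}]\label{thmw}
Under \eqref{tail}, the point process $\sum_i\delta_{\lambda_i/b_n}\indi_{\lambda_i>0}$ converges in distribution to $\mathcal P^{(\alpha)}$.
\end{theorem}

\begin{corollary}\label{corw}
For every $x>0$, $\Pro(\lambda_1\le xb_n)\to\exp(-x^{-\alpha})$.
\end{corollary}

In the sample covariance ensemble, $A_n$ is instead an $n\times p$ matrix of independent copies of $a$, with $p/n\to\gamma\in(0,\infty)$, and $\lambda_1\ge\dots\ge\lambda_n$ are the eigenvalues of $A_nA_n^t$. Set $b_{np}=b(np)$.

\begin{theorem}[\cite{ABP}]\label{thmc}
Under \eqref{tail}, the point process $\sum_i\delta_{\lambda_i/b_{np}^2}\indi_{\lambda_i>0}$ converges in distribution to $\mathcal P^{(\alpha/2)}$, whose intensity is $\frac{\alpha}{2}x^{-1-\alpha/2}$.
\end{theorem}

\begin{corollary}\label{corc}
For every $x>0$, $\Pro(\lambda_1\le xb_{np}^2)\to\exp(-x^{-\alpha/2})$.
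\end{corollary}

The difficulty in these theorems is to show that the many entries of moderate size have no effect on the top of the spectrum. For $\alpha<2$, this is done in \cite{Sos,ABP} by estimating row sums scale by scale. For $\alpha\ge2$, the proof in \cite{ABP} recenters a truncated matrix and estimates traces whose order grows with $n$. This requires a classification of closed paths by their self-intersections, and the gluing procedure of \cite{PS} for edges of odd multiplicity. The eigenvalues are then located one at a time, by approximate eigenvectors and interlacing. The extensions to band matrices \cite{BP} and sparse matrices \cite{AT} also use row sums and traces of growing order. Heiny and Mikosch \cite{HM} reach Theorem \ref{thmc} differently, by comparing $A_nA_n^t$ with its diagonal. They combine large deviation estimates with moments of fixed order, in several ranges of $\alpha$.

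The closest work to ours is that of Basrak, Cho, Heiny and Jung \cite{BCHJ}, who allow $m$-dependent entries. Our outline is theirs: truncate so high that the surviving entries are isolated, and discard the rest by Weyl's inequality. (Han \cite{Han} uses a similar splitting at $\alpha=4$.) In \cite{BCHJ} the discarded part is bounded by its Frobenius norm when $\alpha<2$, the case $\alpha\ge2$ is treated separately, and the norm bound is singled out as perhaps the hardest step.

Our contribution is to make this step immediate for all $\alpha$ at once. For a matrix of size $N$, we truncate at $N^{1/r}$ with $r$ slightly above $\alpha/2$. After division by this level, every moment of a truncated entry, \emph{including the first}, is at most $\E|a|^r/N$ in absolute value. The roughest form of Wigner's path count then bounds any fixed trace moment by $O(N)$. This suffices, because the truncation level is smaller than the largest entries by a power of $N$.

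The count itself is not new. Matrices whose entries have all moments of order $1/N$ were studied by Zakharevich \cite{Zak}, and their connection with truncated heavy tailed matrices is familiar from work on the bulk of the spectrum \cite{BG,BGM}. One could also bound the truncated matrix by recentering it and quoting a general result such as the matrix Bernstein inequality \cite{Tro}. The argument below needs neither the recentering nor any such result. Beyond the scalar facts \eqref{rv} and \eqref{evt}, we quote only Weyl's inequality and the test function criterion for convergence of point processes.

Section \ref{wigner} proves Theorem \ref{thmw} for symmetric matrices in which some entries may be identically zero. Section \ref{cov} reads off Theorem \ref{thmc} as a special case.

\section{Wigner matrices when $0<\alpha<4$}\label{wigner}

Let $H=(h_{ij})$ be a real symmetric $N\times N$ matrix whose entries $h_{ij}$, $i\le j$, are independent. Suppose that $M$ of them have the law of $a$ and that the others are identically zero. We let $N\to\infty$ with $M/N^2$ bounded away from $0$, so that by \eqref{rv}
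\[
b:=b(M)=N^{2/\alpha+o(1)}.
\]
Let $x_1\ge x_2\ge\cdots$ be the positive eigenvalues of $H$, and let $y_1\ge y_2\ge\cdots$ be the numbers $|h_{ij}|$, $i\le j$. Both lists are taken with multiplicity and continued by zeros.

\begin{prop}\label{main}
Under \eqref{tail},
\begin{equation}\label{delta}
\Delta:=b^{-1}\sup_{l\ge1}|x_l-y_l|\to0\quad\text{in probability.}
\end{equation}
Moreover, $\sum_l\delta_{x_l/b}\indi_{x_l>0}\to\mathcal P^{(\alpha)}$ in distribution, and $\Pro(x_1\le xb)\to\exp(-x^{-\alpha})$ for $x>0$.
\end{prop}

Theorem \ref{thmw} and Corollary \ref{corw} are the case $H=A_n$, $N=n$, $M=n(n+1)/2$.

\subsection{Truncation}
Fix $r$ such that
\begin{equation}\label{r}
\frac{\alpha}{2}<r<\frac{2\alpha}{3},\qquad r\le2,\qquad\text{and}\qquad r\le1\ \text{ if }\alpha<2 .
\end{equation}
Since $\alpha<4$, every $r$ slightly larger than $\alpha/2$ qualifies. Put $c=\E|a|^r<\infty$ and
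\[
T=N^{1/r},\qquad H_1=\big(h_{ij}\indi_{|h_{ij}|\le T}\big),\qquad H_2=H-H_1 .
\]

\begin{lem}\label{moments}
Let $w=(a/T)\indi_{|a|\le T}$. Then $|\E w^m|\le c/N$ for every integer $m\ge1$.
\end{lem}

\begin{proof}
Note that $\E|a/T|^r=c/N$. If $m\ge r$, the claim follows from $|w|^m\le|w|^r\le|a/T|^r$. If $m<r$, then \eqref{r} forces $m=1$ and $\alpha\ge2$. Hence $\E a=0$, and
\[
|\E w|=\big|\E\big[(a/T)\indi_{|a|>T}\big]\big|\le\E|a/T|^r. \qedhere
\]
\end{proof}

\subsection{Bounding the spectrum of $H_1$}
We write $\|\cdot\|$ for the operator norm.

\begin{lem}\label{small}
For every $\epsilon>0$, $\Pro(\|H_1\|>N^{\epsilon}T)\to0$.
\end{lem}

\begin{proof}
Let $W=(w_{ij})=H_1/T$ and fix an even integer $k>1/\epsilon$. Then
\[
\E\|W\|^k\le\E\Tr W^k=\sum_{i_1,\dots,i_k=1}^N\E\big[w_{i_1i_2}w_{i_2i_3}\cdots w_{i_ki_1}\big].
\]
By independence, each expectation is a product of moments $\E w_{ij}^m$ with $m\ge1$, one for each distinct unordered edge $\{i,j\}$ of the path. In absolute value, each such moment is at most $1$, and also at most $c/N$ by Lemma \ref{moments}. The edges along which the path reaches a vertex for the first time are distinct. Using the bound $c/N$ on these edges and $1$ on the others, we get
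\[
\big|\E\big[w_{i_1i_2}\cdots w_{i_ki_1}\big]\big|\le\theta_2\cdots\theta_k,
\qquad
\theta_s=\begin{cases}c/N&\text{if } i_s\notin\{i_1,\dots,i_{s-1}\},\\ 1&\text{otherwise.}\end{cases}
\]
For fixed $i_1,\dots,i_{s-1}$ we have $\sum_{i_s}\theta_s\le c+k$. Summing over $i_k,i_{k-1},\dots,i_1$ in this order gives $\E\|W\|^k\le N(c+k)^{k-1}$. By Markov's inequality,
\[
\Pro(\|W\|>N^\epsilon)\le(c+k)^{k-1}N^{1-k\epsilon}\to0. \qedhere
\]
\end{proof}

\subsection{The eigenvalues of $H_2$}

\begin{lem}\label{large}
With probability tending to one, the positive eigenvalues of $H_2$ are exactly the $y_l$ that exceed $T$, with the same multiplicities.
\end{lem}

\begin{proof}
Since $\alpha/r>3/2$, we have $\bar F(T)=N^{-\alpha/r+o(1)}=o(N^{-3/2})$. The entries within a row are independent. So the probability that $H_2$ has a nonzero diagonal entry, or two nonzero entries in one row, is at most
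\[
N\bar F(T)+N^3\bar F(T)^2\to0 .
\]
Outside this event, a permutation of the coordinates turns $H_2$ into the direct sum of a zero matrix and the blocks $\left(\begin{smallmatrix}0&h_{ij}\\h_{ij}&0\end{smallmatrix}\right)$ with $i<j$ and $|h_{ij}|>T$. Such a block has eigenvalues $\pm|h_{ij}|$.
\end{proof}

\subsection{Proof of Proposition \ref{main}}
Weyl's inequality \cite[Corollary III.2.6]{Bha} states that the $l$-th largest eigenvalues of two symmetric matrices $B$ and $C$ differ by at most $\|B-C\|$. The same is then true of their positive parts. Applied to $H$ and $H_2$ on the event of Lemma \ref{large}, this gives $|x_l-y_l\indi_{y_l>T}|\le\|H_1\|$ for all $l$. By Lemma \ref{small}, for each $\epsilon>0$ we therefore have, with probability tending to one,
\begin{equation}\label{rate}
\sup_l|x_l-y_l|\le\|H_1\|+T\le2N^{1/r+\epsilon}.
\end{equation}
As $r>\alpha/2$, we may choose $\epsilon$ with $1/r+\epsilon<2/\alpha$. The right side is then $o(b)$, which proves \eqref{delta}.

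For the point processes, let $f\ge0$ be continuous on $[0,\infty]$ and zero on $[0,2\eta]$ for some $\eta>0$. Convergence in distribution of point processes on $(0,\infty]$ is equivalent to convergence in distribution of the integral of each such $f$ \cite[Theorem 16.16]{Kal}. The function $f$ is uniformly continuous on $[0,\infty)$; let $\omega$ be its modulus of continuity. When $\Delta\le\eta$, every index with $y_l\le\eta b$ has $f(x_l/b)=f(y_l/b)=0$, so
\[
\Big|\sum_lf(x_l/b)-\sum_lf(y_l/b)\Big|\le\omega(\Delta)\,\#\{l:y_l>\eta b\}.
\]
The last factor has mean $M\bar F(\eta b)\to\eta^{-\alpha}$, so the right side tends to $0$ in probability. By \eqref{evt}, the second sum converges in distribution to $\int f\,d\mathcal P^{(\alpha)}$, and hence so does the first.

Finally, $\Pro(y_1\le xb)=(1-\bar F(xb))^M\to\exp(-x^{-\alpha})$, and by \eqref{delta} the variables $x_1/b$ and $y_1/b$ have the same limit law. \qed

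\begin{rem}
The condition $\alpha<4$ was used only to find $r\le2$, and the centering only for $m=1$ in Lemma \ref{moments}. The proof also gives a rate. For $2\le\alpha<4$, taking $r$ close to $\min(2,2\alpha/3)$ in \eqref{rate} shows that for each $\epsilon>0$, with probability tending to one,
\[
\sup_l|x_l-y_l|\le N^{\max(1/2,\,3/(2\alpha))+\epsilon}.
\]
\end{rem}

\section{Sample Covariance matrices when $0<\alpha<4$}\label{cov}

\begin{proof}[Proof of Theorem \ref{thmc} and Corollary \ref{corc}]
Consider the usual symmetric dilation
\[
H=\begin{pmatrix}0&A_n\\A_n^t&0\end{pmatrix},\qquad N=n+p,\qquad M=np .
\]
Since $M/N^2\to\gamma/(1+\gamma)^2>0$, Proposition \ref{main} applies with $b=b_{np}$. The positive eigenvalues of $H$ are the nonzero singular values of $A_n$, so $\lambda_l/b_{np}^2=(x_l/b)^2$ for $l\le n$, and $x_l=0$ for $l>n$. The map $x\mapsto x^2$ is a homeomorphism of $(0,\infty]$. It sends $\mathcal P^{(\alpha)}$ to the Poisson process whose mean number of points in $(x,\infty)$ is $x^{-\alpha/2}$, which is $\mathcal P^{(\alpha/2)}$. This proves the theorem. For the corollary,
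\[
\Pro(\lambda_1\le xb_{np}^2)=\Pro(x_1\le\sqrt{x}\,b)\to\exp(-x^{-\alpha/2}). \qedhere
\]
\end{proof}

\end{document}
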